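# Optimal matrix hitting points for noncommutative branching programs, and identity testing in Mod_pL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one explicit tuple of matrices, of dimension less than $2s\sqrt n$, at which no nonzero noncommutative algebraic branching program with $s$ vertices and $n$ variables vanishes. This dimension is optimal up to a constant factor. For formulas with $s$ variable occurrences we obtain dimension $s+1$, which is exactly optimal. The construction works in every characteristic, with an extra logarithmic factor over very small fields. The best previous dimensions were $O(ns^2)$ in characteristic zero and $O(n^3s^6)$ in small characteristic. We also show that one evaluation of dimension $O(s\sqrt n)$ suffices to reconstruct the polynomial efficiently. Finally, identity testing over a finite field of characteristic $p$ is complete for uniform $\mathrm{Mod}_p\mathrm L$, which answers a question of Arvind, Joglekar and Srinivasan.

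## 1. Introduction

An *algebraic branching program* (ABP) is a directed acyclic graph, given in topological order, with a source and a sink. Its edges are labelled by affine forms in noncommuting variables $x_1,\dots,x_n$. It computes the sum, over all source–sink paths, of the ordered product of the labels. A *variable occurrence* is a pair consisting of an edge and a variable in its label. By series and parallel composition, a formula with $s$ variable leaves is an ABP with $s$ variable occurrences.

A *hitting point* of dimension $D$ for a class of polynomials over $\mathbb F$ is a tuple $X$ of $D\times D$ matrices over $\mathbb F$ such that $f(X)\ne0$ for every nonzero $f$ in the class.

### Previous results

Arvind, Joglekar and Srinivasan [AJS] proved that identity testing of ABPs over $\mathbb Q$ is $\mathrm C_=\mathrm L$-complete. Their test evaluates the Hadamard square $f\circ f$ at the all-ones point, so it depends on positivity. Over finite fields they obtained the upper bounds $\mathrm{NC}^3$ and $\mathrm{Mod}_p\mathrm L/\mathrm{poly}$, and asked for a tight characterization. They observed that a uniform $\mathrm{Mod}_p\mathrm L$ bound would imply $\mathrm{NL}\subseteq\mathrm{Mod}_p\mathrm L$. Applebaum [App] recently proved this inclusion.

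Later work made the test independent of the program. Forbes and Shpilka [FS] gave hitting sets of quasipolynomial size. In 2026 the following hitting points were found for size $s$.

| Source | Model | Characteristic | Dimension |
|---|---|---|---|
| OpenAI [O1]; Bhardwaj et al. [B+] | formulas; homogeneous ABPs | $0$ | $O(ns^2)$ |
| Lu [Lu] | ABPs | $0$, or above a bound of order $ns^2$ | $O(n^{3/2}s^2)$ |
| OpenAI [O2] | formulas, extending to ABPs | any $p$, entries in $\mathbb F_p$ | $O(n^3s^6)$ |

Lu also reconstructs an ABP from $O(n^5s^4)$ nonadaptive evaluations of dimension $O(n^3s^2)$, in zero or large characteristic.

### New results

Let $n,s\ge2$. Call a field *large* if it has more than $(ns)^c$ elements, for a suitable absolute constant $c$. There is no condition on its characteristic.

**Theorem 1 (optimal hitting points).** Over every large field, the explicit matrices (1) below have the following properties.

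(a) They give a hitting point of dimension less than $2s\sqrt n$ for ABPs with at most $s$ vertices. Every hitting point for this class has dimension greater than $s\sqrt n/8$, even if the ABPs are layered and homogeneous.

(b) They give a hitting point of dimension $s+1$ for formulas and ABPs with at most $s$ variable occurrences. No hitting point of smaller dimension exists, even for formulas.

(c) In characteristic zero, their entries can be replaced by integers of $O(\log(ns))$ bits. For every prime $p$, their entries can be taken in $\mathbb F_p$ if the dimension is multiplied by $O(1+\log_p(ns))$. The resulting tuple works over all fields of characteristic $p$. It is computable in time $\mathrm{poly}(n,s,\log p)$, and in space $O(\log(ns))$ for fixed $p$.

For example, for formulas over $\mathbb F_2$ the dimension drops from $O(n^3s^6)$ to $O(s\log(ns))$. We do not know whether the logarithmic factor is necessary.

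**Theorem 2 (finite fields).** Over every fixed finite field of characteristic $p$, identity testing of noncommutative ABPs is complete for $\mathrm{Mod}_p\mathrm L$ under logspace many-one reductions. In particular, it is in uniform $\mathrm{NC}^2$.

The construction of [O2] is stated for polynomial time. Theorem 2 needs logarithmic space, which follows directly from our closed formula.

**Theorem 3 (reconstruction from one evaluation).** Over every large field there are an explicit tuple $X$ of dimension $O(s\sqrt n)$ and a deterministic algorithm with the following property. If $f$ has an ABP with at most $s$ vertices, then, given only the matrix $f(X)$, the algorithm outputs an ABP for $f$ using $\mathrm{poly}(n,s)$ field operations.

By Theorem 1(a), this dimension is also optimal up to a constant factor.

### Method and credits

We map the variables to difference operators. The first nonzero diagonal of $f(X)$ then consists of values of a single rational function. The gain in dimension comes from a sharp bound on the number of zeros of this function (Section 4).

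Several other ingredients have precedents.

- Linear representations of polynomials go back to Schützenberger [Sch] and Nisan [Nis].
- Operators similar to ours generate free subalgebras of skew fields [ML, BR].
- Replacing differentiation by the shift $z\mapsto qz$ is the idea behind folded Wronskians [GK].
- Lemma 6 is a difference analogue of Lu's differential rigidity lemma [Lu], and uses a primitive exterior vector in the same way. Lu also arranges the variables in a rectangle.
- The first step of our reconstruction is modelled on Welch–Berlekamp decoding.

## 2. The construction

Index the variables as $x_{ij}$, with $1\le i\le m$ and $1\le j\le t$, where $mt\ge n$.

### Rank parameters

Write $[w]f$ for the coefficient of the word $w$ in $f$. The *left quotient* of $f$ by a word $u$ is $f_u=\sum_v([uv]f)\,v$. Thus
$$f_u=[u]f+\sum_{i,j}x_{ij}f_{ux_{ij}} .$$
Let $V(f)$ be the span of all the $f_u$, and put $\operatorname{rk}f=\dim V(f)$. This is the rank of the matrix $([uv]f)_{u,v}$.

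Let $r_i(f)$ be the rank of the linear map
$$\varphi\mapsto(\varphi_{x_{i1}},\dots,\varphi_{x_{it}})$$
on $V(f)$. Equivalently, it is the rank of the matrix with rows $u$, columns $(j,v)$ and entries $[ux_{ij}v]f$. If $f\neq0$, then $V(f)$ contains the constants, which this map kills. Hence $r_i(f)\le\operatorname{rk}f-1$.

**Lemma 4.** If $f$ has an ABP with $s$ vertices, then $\operatorname{rk}f\le s$. If $t=1$ and $f$ has an ABP with $s$ variable occurrences, then $\sum_ir_i(f)\le s$ and $\operatorname{rk}f\le s+1$.

*Proof.* Let $\psi_v$ be the polynomial computed from vertex $v$ to the sink. By reverse topological induction, $(\psi_v)_x$ is a linear combination of those $\psi_w$ for which $w$ is the head of an edge containing $x$. So the span of the $\psi_v$ contains $V(f)$. For $t=1$ it also follows that $r_i(f)$ is at most the number of occurrences of $x_{i1}$. Finally, $V(f)$ is spanned by $f$ and the images of the maps $\varphi\mapsto\varphi_{x_{i1}}$. ∎

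### The matrices

Fix an integer $H\ge\max(2,m,t)$ and an element $g\in\mathbb F^*$ of multiplicative order at least $2H^3$, possibly infinite. Such an element exists whenever $|\mathbb F|>2H^3$. Put
$$a_i=g^i\quad(0\le i\le m),\qquad b_j=g^{j-1}\quad(1\le j\le t),\qquad q=g^{H^2}.$$
Comparing exponents of $g$ gives two properties.

**(S1)** The elements $q^ea_i$, for $0\le e\le H$ and $0\le i\le m$, are distinct.

**(S2)** The $b_j$ are distinct. If $\beta,\beta'$ are products of at most $H$ of the $b_j$, with repetition allowed, then $q^e\beta\ne\beta'$ for $1\le e\le H$.

For $D\le H$, define $D\times D$ matrices with indices $0,\dots,D-1$ by
$$X_{ij}[l,l']=\begin{cases}\dfrac{b_j^{\,l'-l-1}}{q^l-a_i}&\text{if }l<l',\\[2mm] 0&\text{otherwise.}\end{cases}\tag{1}$$
Here and from now on, $1\le i\le m$. The denominators are nonzero by (S1), since $a_0=1$.

Our main technical result is the following.

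**Theorem 5 (kernel bound).** Let $f\ne0$ satisfy $\operatorname{rk}f\le s$, and let $H\ge\max(2,D,mt^2s^2)$. Then
$$\dim\ker f(X)\ \le\ \sum_{i=1}^m r_i(f)+(t-1)(s-1)\ \le\ (m+t-1)(s-1).$$

### Skew power series

Let $\mathcal R$ be the ring of series $\sum_{k\ge0}h_k(z)\sigma^k$, where $h_k\in\mathbb F(z)$ and $\sigma h(z)=h(qz)\sigma$. Considering lowest terms shows that $\mathcal R$ has no zero divisors. Define a homomorphism $\Phi$ from the free algebra to $\mathcal R$ by
$$\Phi(x_{ij})=\frac1{z-a_i}\,\sigma(1-b_j\sigma)^{-1}.$$

Suppose that $G=\sum h_k\sigma^k$ has $h_k$ regular at $q^l$ whenever $l\geq 0$ and $k+l<D$. Let $\pi_D(G)$ be the upper triangular $D\times D$ matrix whose $(l,l+k)$ entry is $h_k(q^l)$.

The $k$-th coefficient of a product of two series is $\sum_eh_e(z)h'_{k-e}(q^ez)$. Therefore these series form a subring, and $\pi_D$ is a homomorphism on it. Since $X_{ij}=\pi_D\Phi(x_{ij})$, we have
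$$f(X)=\pi_D\Phi(f).$$

If the first nonzero coefficient of $G$ is $h_k$, and $h_k$ has at most $\zeta$ zeros in $\mathbb F$, then
$$\dim\ker\pi_D(G)\le k+\zeta.\tag{2}$$
Indeed, the points $q^l$ are distinct. So at least $D-k-\zeta$ rows $l$ have their first nonzero entry in column $l+k$, and these rows are independent.

Let $\mathcal P(d_1,d_2)$ be the $\mathbb F$-span of the elements $z^e\sigma^k$ with $0\le e\le d_1$ and $0\le k\le d_2$. For a given $d_1$, put
$$\omega_k(z)=\prod_{l=0}^{k-1}\prod_{i=1}^m(q^lz-a_i),\qquad S_k=\{P/\omega_k:\ P\in\mathbb F[z],\ \deg P\le d_1+mk\}.$$
If $h\in S_k$, then $h(q^ez)\in S_{k+e}$ for $e\ge0$, and $h(q^ez)/(z-a_i)\in S_{k+e}$ for $e\ge1$. Induction on word length gives the following fact.

**(Den)** If $Q\in\mathcal P(d_1,d_2)$ and $\varphi$ is any polynomial, then the $k$-th coefficients of $\Phi(\varphi)Q$ and of $(1-b_j\sigma)^{-1}\Phi(\varphi)Q$ lie in $S_k$.

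## 3. A difference system and its invariant subspaces

Let $f$ be nonconstant. The quotients $f_u$ by nonempty words have smaller degree than $f$, so they span a space of dimension $\operatorname{rk}f-1$. Choose a basis of this space adapted to the filtration by degree, with higher degrees first, and write it as a column $\boldsymbol\varphi$. Taking a quotient lowers degree, so
$$\boldsymbol\varphi=\eta+\sum_{i,j}x_{ij}A_{ij}\boldsymbol\varphi,$$
where $\eta$ is a constant vector and the $A_{ij}$ are strictly upper triangular.

For nonempty $u$, define the row vector $\alpha_u$ by $f_u=\alpha_u\boldsymbol\varphi$. Then $\alpha_{ux_{ij}}=\alpha_uA_{ij}$.

Put $N=t(\operatorname{rk}f-1)$, and divide $\mathbb F^N$ into $t$ equal blocks. Define:

- $B$, the block diagonal matrix with blocks $b_1I,\dots,b_tI$;
- $R_i$, the block matrix each of whose block rows is $(A_{i1},\dots,A_{it})$;
- $c_i$, the row $(\alpha_{x_{i1}},\dots,\alpha_{x_{it}})$;
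- $\hat\eta$, the column consisting of $t$ copies of $\eta$.

If the coordinates are ordered first by their position within a block, then all the $R_i$ are strictly upper triangular. Also, $f$ together with the entries of $\boldsymbol\varphi$ is a basis of $V(f)$. So the definition of $r_i(f)$ gives
$$\operatorname{rank}\begin{pmatrix}c_i\\R_i\end{pmatrix}=r_i(f).\tag{3}$$

Set
$$M(z)=B+\sum_i\frac{R_i}{z-a_i},\qquad C(z)=\sum_i\frac{c_i}{z-a_i},\qquad(\Theta y)(z)=M(z)y(qz).$$
The operator $\Theta$ on $\mathbb F(z)^N$ is linear over $\mathbb F$ and semilinear over $\mathbb F(z)$.

Given $Q\in\mathcal P(d_1,d_2)$, put $Y_j=(1-b_j\sigma)^{-1}\Phi(\boldsymbol\varphi)Q$. Stack these blocks into $Y=\sum_ky_k(z)\sigma^k$. Since $\Phi(x_{ij}\boldsymbol\varphi)Q=(z-a_i)^{-1}\sigma Y_j$, we obtain
$$Y=\hat\eta Q+M(z)\sigma Y,\qquad\Phi(f)Q=f(0)Q+C(z)\sigma Y.$$
Consequently, for $k\ge d_2$,
$$y_{k+1}=\Theta y_k,\qquad[\sigma^{k+1}]\,\Phi(f)Q=C(z)y_k(qz).\tag{4}$$

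**Lemma 6.** Assume $N\le H$. Let $W\subseteq\mathbb F(z)^N$ be a $\Theta$-stable $\mathbb F(z)$-subspace. Suppose it has a basis of polynomial vectors whose degrees sum to at most $H$. Then $W$ is spanned by $W_0=W\cap\mathbb F^N$, and $W_0$ is stable under $B$ and every $R_i$.

*Proof.* We may assume $r=\dim W\ge1$. Take the exterior product of the given basis, and divide it by the gcd of its coordinates. The result is a polynomial vector $U(z)$ of degree $\delta\le H$ that vanishes at no point of $\overline{\mathbb F}$.

Since $M$ is invertible, $\Theta$ maps a basis of $W$ to a basis of $W$. Hence
$$\widehat M(z)U(qz)=\rho(z)U(z),\qquad\widehat M=\textstyle\bigwedge^rM,\tag{5}$$
for some nonzero $\rho\in\mathbb F(z)$.

Use the coordinate order in which $M$ is upper triangular, and order the $r$-subsets lexicographically. Then $\widehat M$ is upper triangular, and each of its diagonal entries is a product of $r$ of the $b_j$. In particular, $\widehat M$ is regular and invertible at every point of $\overline{\mathbb F}$ other than $a_1,\dots,a_m$. By (5), $\rho$ has neither a zero nor a pole at any such point.

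Let $U_*$ be the last nonzero coordinate of $U$. That coordinate of (5) reads $\beta U_*(qz)=\rho(z)U_*(z)$ for a nonzero constant $\beta$. Therefore, if $\xi\notin\{a_1,\dots,a_m\}$, then $\xi$ is a root of $U_*$ exactly when $q\xi$ is.

Suppose $U_*$ has a nonzero root. The order of $q$ exceeds $H\geq\deg U_*$. So this root lies in a maximal run of roots $\xi,q\xi,\dots,q^{e-1}\xi$, where $1\le e\le H$. Neither $q^{-1}\xi$ nor $q^e\xi$ is a root. Hence $q^{-1}\xi=a_i$ and $q^{e-1}\xi=a_{i'}$ for some $i,i'$. This gives $q^ea_i=a_{i'}$, contradicting (S1). Thus $U_*$ is a monomial, and $\rho$ is constant.

Setting $z=0$ in (5) shows that $\rho$ is an eigenvalue of $\widehat M(0)$. Comparing leading terms at infinity shows that $\rho q^{-\delta}$ is an eigenvalue of $\bigwedge^rB$. Both eigenvalues are products of $r$ of the $b_j$. By (S2), $\delta=0$.

So $W=\{y:y\wedge U=0\}$ is defined by constant linear equations, and is spanned by $W_0$. For $w\in W_0$, the vector
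$$\Theta w=Bw+\sum_i\frac{R_iw}{z-a_i}$$
satisfies these equations. The functions $1$ and $1/(z-a_i)$ are linearly independent over $\mathbb F$. Hence $Bw$ and all the $R_iw$ lie in $W_0$. ∎

**Lemma 7.** Let $Q\in\mathcal P(d_1,d_2)$, and assume $H\ge N(d_1+m(d_2+N))$. Suppose the coefficients of $\sigma^{d_2+1},\dots,\sigma^{d_2+N}$ in $\Phi(f)Q$ vanish. Then, for every word $u$ ending in $x_{ij}$, the series
$$(1-b_j\sigma)^{-1}\Phi(f_u)Q$$
has no term of $\sigma$-degree $d_2$ or higher.

*Proof.* Let $r\le N$ be least such that $y_{d_2+r}$ lies in the $\mathbb F(z)$-span $W$ of $y_{d_2},\dots,y_{d_2+r-1}$. By (4), $W$ is $\Theta$-stable and contains $y_k$ for all $k\ge d_2$. By (Den), $\omega_ky_k$ is a polynomial vector of degree at most $d_1+mk$. So Lemma 6 applies.

The hypothesis and (4) show that $C(z/q)$ annihilates $W$. It follows that $c_iW_0=0$ for every $i$.

Since $W_0$ is $B$-stable and the $b_j$ are distinct, $W_0$ is the direct sum of its block components $W_1,\dots,W_t$. The relations $c_iW_0=0$ and $R_iW_0\subseteq W_0$ now give
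$$\alpha_{x_{ij}}W_j=0,\qquad A_{ij}W_j\subseteq W_{j'}\qquad\text{for all }i,j,j'.$$

We claim that $\alpha_uW_j=0$ whenever $u$ ends in $x_{ij}$. The case $|u|=1$ is the first relation. If $u=u'x_{ij}$ and $u'$ ends in $x_{i'j'}$, then by induction
$$\alpha_uW_j=\alpha_{u'}A_{ij}W_j\subseteq\alpha_{u'}W_{j'}=0.$$

Thus $\alpha_u$ annihilates the $j$-th block of $y_k$ for every $k\ge d_2$. The series in the statement is $\alpha_uY_j$, so the lemma follows. ∎

## 4. Proof of the kernel bound

If $f(0)\ne0$, then $f(X)$ is invertible and there is nothing to prove. Assume $f(0)=0$, so that $f$ is nonconstant.

Apply Section 3 with $Q=1$ and $d_1=d_2=0$. Then $y_0=\hat\eta$ and $H\ge mN^2$. Write $\Phi(f)=\sum_{e\ge1}h_e\sigma^e$. By (4),
$$h_e(z)=C(z)\,(\Theta^{e-1}\hat\eta)(qz)=C(z)M(qz)\cdots M(q^{e-1}z)\hat\eta.\tag{6}$$

Suppose $h_1=\dots=h_N=0$. Then Lemma 7 gives $\Phi(f_u)=0$ for every nonempty $u$. The coefficient of $\sigma^0$ in $\Phi(f_u)$ is $[u]f$, so $f=0$, a contradiction.

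Hence the first nonzero coefficient $h_k$ has $1\le k\le N$. We bound its poles and its growth at infinity. Both bounds use the vanishing of the earlier coefficients.

**Lemma 8.** In lowest terms, the denominator of $h_k$ has degree at most $\sum_ir_i(f)$.

*Proof.* For $e\le k$, the possible poles of $h_e$ are the points $q^{-l}a_i$ with $0\le l<e$. By (S1), these points are distinct, and at each of them at most one factor of (6) is singular. So all poles are simple.

Fix $i$. For $0\le l<k$, define rows $u_l$ and columns $v_l$ by $u_0=c_i$, $v_0=\hat\eta$ and, for $l\ge1$,
$$u_l=C(q^{-l}a_i)M(q^{1-l}a_i)\cdots M(q^{-1}a_i)R_i,\qquad v_l=M(qa_i)\cdots M(q^la_i)\hat\eta.$$
Empty products are the identity. Formula (6) gives
$$\big((q^lz-a_i)h_e(z)\big)\big|_{z=q^{-l}a_i}=u_lv_{e-1-l}\qquad(0\le l<e\le k).$$
Since $h_e=0$ for $e<k$, we have $u_lv_{l'}=0$ whenever $l+l'<k-1$.

Let $I$ be the set of $l<k$ for which $h_k$ has a pole at $q^{-l}a_i$. The matrix
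$$(u_lv_{k-1-l'})_{l,l'\in I}$$
has zero entries for $l<l'$ and nonzero diagonal entries. So the rows $u_l$, for $l\in I$, are linearly independent. They lie in the row space of the matrix in (3), and therefore $|I|\le r_i(f)$. Summing over $i$ proves the lemma. ∎

**Lemma 9.** As a Laurent series in $1/z$, we have $h_k=O(z^{-\lceil k/t\rceil})$.

*Proof.* Since $h_1,\dots,h_{k-1}$ vanish, (6) implies
$$h_k=C(z)\,(\chi(\Theta)\hat\eta)(qz)$$
for every monic $\chi\in\mathbb F[T]$ of degree $k-1$.

If $y=wz^{-e}+O(z^{-e-1})$ with $w$ constant, then
$$(\Theta-q^{-e}b_j)y=q^{-e}(B-b_jI)w\,z^{-e}+O(z^{-e-1}).$$
Put $\chi_e(T)=\prod_{j=1}^t(T-q^{-e}b_j)$. Since $\prod_j(B-b_jI)=0$, the operator $\chi_e(\Theta)$ maps vectors that are $O(z^{-e})$ to vectors that are $O(z^{-e-1})$.

Write $k-1=\lambda t+\kappa$ with $0\le\kappa<t$, and take $\chi=T^\kappa\chi_{\lambda-1}\cdots\chi_0$. Then $\chi(\Theta)\hat\eta=O(z^{-\lambda})$. Finally, $C(z)=O(z^{-1})$ and $\lambda+1=\lceil k/t\rceil$. ∎

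By these two lemmas, the numerator of $h_k$ has degree at most $\sum_ir_i(f)-\lceil k/t\rceil$. Using (2) and $k\le t(s-1)$, we get
$$\dim\ker f(X)\le\sum_ir_i(f)+k-\lceil k/t\rceil\le\sum_ir_i(f)+(t-1)(s-1).$$
The second inequality of Theorem 5 follows from $r_i(f)\le s-1$. ∎

## 5. Proof of Theorem 1

**(a)** Choose $m,t$ with $m+t=\lceil2\sqrt n\rceil$ and $|m-t|\le1$. Then $mt=\lfloor(m+t)^2/4\rfloor\ge n$. Take
$$D=(m+t-1)(s-1)+1<2s\sqrt n,\qquad H=mt^2s^2.$$
For nonzero $f$ in the class, Lemma 4 and Theorem 5 give $\dim\ker f(X)<D$. So $f(X)\neq0$.

For the lower bound, let $h\ge0$ be maximal with $2^{h+2}-2\le s$. Then $2^h>s/8$. Take a complete binary tree of depth $h$ leaving the source, and another entering the sink. Label the two edges at each branching by $x_1$ and $x_2$. Join each leaf of the first tree to each leaf of the second by an arbitrary linear form.

These layered homogeneous ABPs have at most $s$ vertices. They compute every linear combination of the words $ux_iv$ with $u,v\in\{x_1,x_2\}^h$ and $1\le i\le n$. Evaluation at a hitting point is an injective linear map on this space. Hence $D^2\ge n4^h>ns^2/64$.

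**(b)** Take $m=n$, $t=1$, $D=s+1$ and $H=n(s+1)^2$. Lemma 4 and Theorem 5, with rank bound $s+1$, give $\dim\ker f(X)\le s<D$.

Conversely, consider any tuple of dimension $D\le s$. By Horner's rule, the characteristic polynomial of its first matrix has a formula with $D$ variable leaves. This nonzero polynomial vanishes at the tuple, by the Cayley–Hamilton theorem.

**(c)** *Characteristic $p$.* Let $\ell\geq1$ be least with $p^\ell>2H^3$, and build $X$ over $K=\mathbb F_{p^\ell}$. Replace each entry by its $\ell\times\ell$ multiplication matrix over $\mathbb F_p$.

Let $\mathbb F$ be any field of characteristic $p$. Over $\overline{\mathbb F}$, the new tuple is simultaneously similar to the direct sum of the images of $X$ under the $\ell$ embeddings $K\to\overline{\mathbb F}$. Each image is an instance of (1), so it is a hitting point over $\overline{\mathbb F}$. Hence the new tuple is a hitting point over $\mathbb F$.

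If $p\le2H^3$, or if $p$ is fixed, then $|K|\le2pH^3$ is polynomial in $ns$. An irreducible polynomial, a generator of $K^*$, and all entries of (1) can then be found in space $O(\log(ns))$ by exhaustive search and direct arithmetic.

If $p>2H^3$, then fewer than $4H^6$ elements of $\mathbb F_p^*$ have order below $2H^3$. Trying $g=1,2,\dots$ therefore succeeds in polynomial time.

*Characteristic zero.* Choose a prime $p$ with $2H^3<p\le4H^3$. Build $X$ over $\mathbb F_p$, and lift its entries to $\{0,\dots,p-1\}$.

Let $f\ne0$ be in the class, over a field $\mathbb F$ of characteristic zero. By Chevalley's extension theorem, $\mathbb F$ has a valuation ring whose maximal ideal contains $p$. Scale $f$ so that its coefficients lie in this ring and one of them is a unit. Its reduction $\bar f$ is then nonzero.

The numbers $\operatorname{rk}f$ and $r_i(f)$ are ranks of coefficient matrices, so they do not increase under reduction. The upper bounds in (a) and (b) used only these numbers. Hence $\bar f$ does not vanish at the reduced tuple, and $f$ does not vanish at the lifted tuple. ∎

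## 6. Proof of Theorem 2

As in [AJS], a language is in $\mathrm{Mod}_p\mathrm L$ if membership is equivalent to the vanishing modulo $p$ of a GapL function. We use the fact that GapL is closed under subtraction and under uniformly indexed products of polynomially many factors [AO].

Fix $\mathbb F$, and let $\tau$ be its regular representation by matrices over $\mathbb F_p$. Given an ABP for $f$, compute the tuple $X$ over $\mathbb F_p$ from Theorem 1(c) in logarithmic space. Replace each label $\lambda_0+\sum_i\lambda_ix_i$ by the matrix
$$\tau(\lambda_0)\otimes I+\sum_i\tau(\lambda_i)\otimes X_i .$$
The resulting sum over paths is the image of $f(X)$ under an injective ring homomorphism. So it is zero exactly when $f=0$.

Now form an acyclic multigraph whose vertices are pairs consisting of an ABP vertex and a matrix index. Read each entry of each edge matrix as a number of parallel edges between $0$ and $p-1$. This graph is constructible in logarithmic space.

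The entries of the matrix sum are the residues of polynomially many path counts $Z_1,\dots,Z_T$ in this graph. These counts form a uniformly indexed GapL family. By Fermat's little theorem, the GapL function
$$1-\prod_{e=1}^T\big(1-Z_e^{p-1}\big)$$
is zero modulo $p$ exactly when every $Z_e$ is. This proves membership.

Hardness was observed in [AJS]. A GapL function is the weighted path sum of a logspace-constructible layered graph with weights $\pm1$. Multiplying every weight by $x_1$ gives an ABP that is zero over $\mathbb F$ exactly when the function is zero modulo $p$. ∎

This test can be read as a Hadamard product test. The $(l,l')$ entry of $f(X)$ equals $(f\circ G_{ll'})(1,\dots,1)$, where $G_{ll'}=\sum_ww(X)[l,l']\,w$ has a small ABP. These fixed polynomials replace the second copy of $f$ in the product $f\circ f$ used in [AJS].

## 7. Proof of Theorem 3

Take $m,t$ as in Theorem 1(a), and put
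$$d_1=4sm,\qquad d_2=4st,\qquad D=2(d_1+d_2)+1=O(s\sqrt n).$$
The algorithm also uses
$$\mathcal V=\bigoplus_{k=0}^{d_2}S_k\sigma^k,\qquad\nu=\dim_{\mathbb F}\mathcal V,\qquad D'=(m+t)(s+\nu)+d_1+d_2 .$$
Let
$$H=\max\{D,\ D',\ ts(d_1+m(d_2+ts)),\ mt^2(s+\nu)^2\}.$$
All these numbers depend only on $n,s$ and are polynomially bounded. The query $X$ is (1) in dimension $D$. Write $\mathcal P=\mathcal P(d_1,d_2)$.

**Lemma 10.** If $\operatorname{rk}f\le s$, there are $P_0,P_1,Q_0,Q_1\in\mathcal P$, with $Q_0,Q_1\ne0$, such that
$$Q_0\Phi(f)=P_0,\qquad\Phi(f)Q_1=P_1.$$

*Proof.* A basis of $V(f)$ adapted to degree, padded with zeros, gives
$$f=\alpha\Big(I-\sum T_{ij}x_{ij}\Big)^{-1}\beta,$$
where $\alpha,\beta$ are constant vectors and the $T_{ij}$ are strictly upper triangular $s\times s$ matrices.

Put $a(z)=\prod_i(z-a_i)$ and $b(\sigma)=\prod_j(1-b_j\sigma)$. The matrix
$$L=a(z)\Big(I-\sum T_{ij}\Phi(x_{ij})\Big)b(\sigma)$$
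has entries in $\mathcal P(m,t)$ and is invertible over $\mathcal R$. Moreover, $\Phi(f)=\alpha\,b(\sigma)L^{-1}a(z)\beta$.

Consider the equation $L\xi=a(z)\beta Q_1$, where $Q_1$ and the $s$ entries of $\xi$ are unknown elements of $\mathcal P(3sm-1,3st-1)$. This is a homogeneous linear system over $\mathbb F$. It has $9s^2(s+1)mt$ unknowns and at most $s(3s+1)^2mt$ equations, so it has a nonzero solution. Since $L$ is invertible, $Q_1\ne0$. Take $P_1=\alpha\,b(\sigma)\xi$.

Symmetrically, solve $\xi'L=Q_0\,\alpha\,b(\sigma)$ for a row $\xi'$ and an element $Q_0$, and take $P_0=\xi'a(z)\beta$. ∎

**Step 1: recover $\Phi(f)$ as a fraction.** By linear algebra, find a nonzero pair $(P,Q)\in\mathcal P^2$ with
$$f(X)\,\pi_D(Q)=\pi_D(P).$$
Such a pair exists by Lemma 10.

By (2), $\pi_D$ is injective on $\mathcal P(2d_1,2d_2)$. In particular, $Q\ne0$. The element $Q_0P-P_0Q$ lies in $\mathcal P(2d_1,2d_2)$, and $\pi_D$ sends both of its terms to $\pi_D(Q_0)f(X)\pi_D(Q)$. So it is zero. This says that $Q_0(P-\Phi(f)Q)=0$, and therefore
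$$\Phi(f)Q=P.$$

In particular, $\Phi(f)Q$ has $\sigma$-degree at most $d_2$. By Lemma 7, so does every $\Phi(f_u)Q$. (For constant $f$ this is immediate.) Together with (Den), this gives
$$\Phi(f_u)Q\in\mathcal V\qquad\text{for every word }u.\tag{7}$$

**Step 2: build an ABP inside $\mathcal V$.** Let $X'$ be (1) in dimension $D'$, with the same $g$ and $H$. Put $Q'=\pi_{D'}(Q)$ and $\mathcal V'=\pi_{D'}(\mathcal V)$, which is defined by (S1). The algorithm computes these without any further query.

Maintain a list of polynomials $\psi_1,\dots,\psi_r$, initially empty. The invariant is that the matrices $G_\mu=\psi_\mu(X')Q'$ are linearly independent elements of $\mathcal V'$. While some matrix of the form
$$G=\lambda Q'+\sum_{i,j,\mu}\lambda_{ij\mu}X'_{ij}G_\mu$$
lies in $\mathcal V'$ but outside the span of the $G_\mu$, append
$$\psi_{r+1}=\lambda+\sum_{i,j,\mu}\lambda_{ij\mu}x_{ij}\psi_\mu,\qquad G_{r+1}=G.\tag{8}$$
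Each $\psi_\mu$ is stored as one ABP vertex, with outgoing edges given by (8) and the constant $\lambda$ on an edge to the sink. Each round is a linear algebra problem of polynomial size, and at most $\nu$ polynomials are appended.

At termination, $f_u(X')Q'$ lies in the span of the $G_\mu$ for every word $u$. We prove this by downward induction on $|u|$. For $|u|>\deg f$, the matrix is zero. Otherwise,
$$f_u(X')Q'=([u]f)\,Q'+\sum_{i,j}X'_{ij}f_{ux_{ij}}(X')Q'.$$
By induction, this matrix has the form tested in the loop. By (7), it lies in $\mathcal V'$. Since the loop has stopped, it lies in the span of the $G_\mu$.

**Step 3: output.** The matrix $\pi_{D'}(P)=f(X')Q'$ is known. Write it as $\sum_\mu\theta_\mu G_\mu$, and output the ABP for $f'=\sum_\mu\theta_\mu\psi_\mu$.

It remains to show that $f'=f$. By (8), the span of the $\psi_\mu$ is closed under left quotients. Hence $\operatorname{rk}(f-f')\le s+\nu$. Also, $(f-f')(X')Q'=0$. Applying (2) to $Q$ gives
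$$\dim\ker\,(f-f')(X')\ \ge\ \operatorname{rank}Q'\ \ge\ D'-d_1-d_2=(m+t)(s+\nu).$$
This exceeds the bound of Theorem 5 for nonzero polynomials of rank at most $s+\nu$. Therefore $f'=f$. ∎
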